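\documentclass[review]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newenvironment{pf}[1][Proof.]{\noindent\textbf{#1 }}{\hfill$\square$\\}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\vopt}{\mathrm{opt}_{\mathrm{v}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Optimal Realisations and the Skeleton of the Tight Span}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An optimal realisation of a finite metric is a weighted graph of least total length whose path distances reproduce the metric. Dress conjectured in 1984 that the $1$-skeleton of the tight span always contains one. Here we disprove the conjecture, and note that three-point diversities describe branch points which the metric tight span does not record as vertices. We give a counterexample on $14$ points, show that the optimal length for an integer metric can have any denominator, and construct metrics on $n$ points for which every realisation in the skeleton is too long by a factor of at least $n^{1/32-o(1)}$.
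\end{abstract}

\begin{keyword}
Tight span; Optimal realisation; Diversity; Steiner point; Metric geometry
\end{keyword}

\end{frontmatter}

\section{Introduction}

The problem of representing a finite metric by a shortest possible network goes back to Hakimi and Yau \cite{Hakimi65}. Imrich, Sim\~oes-Pereira and Zamfirescu \cite{Imrich84} and Dress \cite{Dress84} proved that a shortest network always exists, while Alth\"ofer \cite{Althofer88} and Winkler \cite{Winkler88} proved that it is NP-hard to find. Dress also showed that these networks can be mapped into the {\em tight span} of the metric, a polyhedral complex first studied by Isbell \cite{Isbell64}, and he conjectured that the vertices and edges of this complex are always enough to build one. We show that they are not, even approximately.

Let $(X,d)$ be a finite metric space, whose points we call {\em terminals}. A {\em realisation} of $(X,d)$ is a finite connected graph $G$ with positive edge lengths such that $X \subseteq V(G)$ and the path metric $d_G$ agrees with $d$ on $X$. We write $\ell(G)$ for the sum of the edge lengths and $\opt(d)$ for the least value of $\ell(G)$. A realisation attaining this value is {\em optimal}. The tight span $T(d)$ is the complex of bounded faces of the polyhedron
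\[
P(d) = \{f \in \R^X : f(x)+f(y) \geq d(x,y) \mbox{ for all $x,y \in X$}\},
\]
where $x=y$ is allowed. Each terminal $x$ is identified with the vertex $h_x = d(x,\cdot)$. The {\em skeleton} is the graph formed by the vertices and edges of $T(d)$, an edge $fg$ having length $\|f-g\|_\infty$. We state the conjecture in the form studied by Herrmann et al.~\cite{Herrmann15}.

\medskip
\noindent {\bf Conjecture (Dress \cite{Dress84}).} {\em Every finite metric has an optimal realisation which is obtained from a subgraph of its skeleton by suppressing non-terminal vertices of degree two, adding the lengths of the edges that are merged.}
\medskip

Our examples can be related to the tight-span theory of Bryant and Tupper \cite{Bryant12}. They replace the metric by a {\em diversity}, a function $\delta$ on the finite subsets of $X$ such that
\begin{enumerate}
\item[(D1)] $\delta$ is non-negative, and vanishes precisely on the sets with at most one element;
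\item[(D2)] $\delta(A \cup C) \leq \delta(A \cup B) + \delta(B \cup C)$ whenever $B$ is non-empty.
\end{enumerate}
The length of a shortest subnetwork connecting a set is the example to keep in mind. A diversity has a tight span of its own, which depends on more than the values on pairs. Already for three points it has vertices whose position is governed by the value on the triple.

Such vertices appear in our examples. When two shortest paths leave a terminal together and then separate, the point of separation is, under a mild condition, a vertex of the tight span of a three-point diversity. The metric only bounds the value of that diversity on the triple. We design metrics for which the best choice of these values is settled globally, at positions that no vertex of $T(d)$ can occupy. This gives three results.
\begin{enumerate}
\item {\em A small counterexample.} There is a metric on $14$ points with $\opt(d) = 66\frac12$ for which every realisation in the skeleton has length at least $67$.
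\item {\em Unbounded denominators.} For each $q \geq 2$ there is an integer metric for which $\opt(d)$ has denominator exactly $q$. Hence no fixed refinement of the integer grid contains an optimal realisation of every integer metric.
\item {\em A polynomial gap.} For infinitely many $n$ there is a metric on $n$ points for which every realisation in the skeleton has length at least
\[
\frac{n^{1/32}}{24 (\log_2 n)^2}\, \opt(d).
\]
\end{enumerate}
The lower bounds in the first and third results remain true if we may join {\em any} two vertices of $T(d)$, whether or not they are adjacent in the skeleton.

Alth\"ofer \cite{Althofer88} found a metric with a continuum of optimal realisations, so it has long been known that not {\em every} optimal realisation lies in the skeleton. The conjecture asks for just one. Koolen, Lesser and Moulton \cite{Koolen09} determined the optimal realisations of generic five-point metrics. The strongest positive result we know is that of Herrmann et al.~\cite{Herrmann15}, who proved the conjecture for totally decomposable metrics with two-dimensional tight span. To our knowledge the general case has remained open. Herrmann, Moulton and Spillner \cite{Herrmann13} proposed a heuristic which searches the skeleton for a short realisation. Our third result shows that no method of this kind has a constant, or even a polylogarithmic, approximation guarantee.

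Several of our tools are familiar. The description of the vertices of $T(d)$ by odd closed walks is standard in tight-span theory \cite{Dress84}, and proving optimality by showing that shortest paths cannot overlap follows \cite{Imrich84}. The counting argument for the third result is modelled on lower bounds for shortcuts and hopsets \cite{Hesse03,Abboud18}.\\

In Section~\ref{sec:forks} we collect two facts about vertices and shortest paths, and make the link between branch points and three-point diversities. In Section~\ref{sec:ring} we arrange these diversities in a ring, reduce the realisation problem to a linear program in their values, and obtain the first two results. Finally, in Section~\ref{sec:girth} we use graphs of large girth to obtain the polynomial gap.

\section{Vertices, forks and diversities} \label{sec:forks}

We start with the class of networks to which our lower bounds apply.

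\begin{defn}
A {\em vertex realisation} of $(X,d)$ is a realisation whose vertices are vertices of $T(d)$, with each terminal $x$ represented by $h_x$, and in which each edge $fg$ has length $\|f-g\|_\infty$. Let $\vopt(d)$ denote the least length of a vertex realisation.
\end{defn}

The complete graph on $X$ is a vertex realisation, as is any realisation which is a subgraph of the skeleton. Suppressing vertices does not change total length. The conjecture therefore implies that $\vopt(d) = \opt(d)$ for all $d$.

\begin{lem} \label{lem:vertex}
Let $n = |X|$.
\begin{enumerate}
\item For each vertex $f$ of $T(d)$ and each $x \in X$ there are an odd number $k \leq 2n-1$ and terminals $x = x_0,x_1,\ldots,x_k = x$ such that
\[
2f(x) = \sum_{i=0}^{k-1} (-1)^i d(x_i,x_{i+1}).
\]
\item Suppose that $d$ is integer-valued and that the distances around every closed sequence of terminals have even sum. Then $\vopt(d)$ is an integer.
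\end{enumerate}
\end{lem}
\begin{pf}
1. Form a graph on $X$, with loops allowed, by joining $y$ and $z$ when $f(y)+f(z) = d(y,z)$. Suppose that the component containing $x$ is bipartite, with classes $Y$ and $Z$. Then $f \pm \theta(\mathbf{1}_Y - \mathbf{1}_Z) \in P(d)$ for small $\theta>0$, which is impossible for a vertex. Hence the component has an edge or loop whose ends are the same number of steps from $x$. This gives an odd closed walk through $x$ with at most $2n-1$ steps. Along this walk $d(x_i,x_{i+1}) = f(x_i)+f(x_{i+1})$, and the alternating sum telescopes to $2f(x)$.

\noindent 2. The alternating sum has the same parity as the ordinary sum. Thus every vertex of $T(d)$ is an integer vector, and every edge of a vertex realisation has integer length.
\end{pf}

The next lemma tells us when two shortest paths have to be paid for separately.

\begin{lem} \label{lem:overlap}
In a realisation of $(X,d)$, let $Q$ be a shortest path between terminals $a,b$ and let $Q'$ be a shortest path between terminals $a',b'$. If
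\[
\min\{d(a,a')+d(b,b'),\; d(a,b')+d(b,a')\} \geq d(a,b)+d(a',b')
\]
then $Q$ and $Q'$ have no edge in common.
\end{lem}
\begin{pf}
Suppose that they share an edge $uv$ of length $\lambda>0$. Exchanging $a'$ and $b'$ if necessary, we may assume that $u$ precedes $v$ both on the way from $a$ to $b$ and on the way from $a'$ to $b'$. Joining $a$ to $a'$ through $u$, and $b$ to $b'$ through $v$, gives
\[
d(a,a')+d(b,b') \leq d(a,b)+d(a',b') - 2\lambda,
\]
a contradiction.
\end{pf}

We now turn to paths which do overlap.

\begin{defn}
Let $x,a,b$ be distinct terminals in a realisation $G$. A {\em fork} for $(x;a,b)$ is a vertex $p$ which lies on a shortest path from $x$ to $a$ and on a shortest path from $x$ to $b$. Its {\em stem} is $\sigma = d_G(x,p)$ and its {\em value} is
\[
\tau = d_G(p,x)+d_G(p,a)+d_G(p,b) = d(x,a)+d(x,b)-\sigma.
\]
\end{defn}

We use the following description from \cite[Example 1]{Bryant12}. A metric $d_{12},d_{13},d_{23}$ on three points extends to a diversity with $\delta(\{1,2,3\}) = \tau$ exactly when $d_{ik} \leq \tau \leq d_{ij}+d_{jk}$ for all distinct $i,j,k$. Suppose also that
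\[
\beta := 2\tau - d_{12}-d_{13}-d_{23} \geq 0.
\]
A point of the diversity tight span is a function on subsets, and is determined by its three values on singletons. In these coordinates the tight span consists of the simplex with vertices
\[
u^{(0)} = (\tau-d_{23},\, \tau-d_{13},\, \tau-d_{12}), \qquad u^{(i)} = u^{(0)} - \beta e_i \quad (i=1,2,3),
\]
together with a segment from each $u^{(i)}$ to the terminal $i$. Here $e_i$ is the $i$th unit vector. The simplex is a tetrahedron when $\beta>0$ and a point when $\beta=0$.

\begin{prop} \label{prop:fork}
Let $p$ be a fork for $(1;2,3)$ with stem $\sigma$ and value $\tau$, and suppose that $\tau \leq d_{23} + \min\{d_{12},d_{13}\}$.
\begin{enumerate}
\item We have $\beta \geq 0$, and $\delta(\{1,2,3\}) = \tau$ extends the metric on $\{1,2,3\}$ to a diversity.
\item The vector of distances from $p$ to $1,2,3$ is the vertex $u^{(1)}$ of the tight span of this diversity.
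\item If $\sigma>0$ and $\beta>0$ then this vector is not a vertex of the metric tight span of $\{1,2,3\}$.
\end{enumerate}
\end{prop}
\begin{pf}
1. We have $\beta = d_G(p,2)+d_G(p,3)-d_{23} \geq 0$. So $\tau$ is at least half the perimeter, and hence at least each $d_{ik}$. The three upper bounds on $\tau$ follow from the hypothesis and from $\sigma \geq 0$.

\noindent 2. Substituting $\tau = d_{12}+d_{13}-\sigma$ gives $u^{(1)} = (\sigma,\, d_{12}-\sigma,\, d_{13}-\sigma)$.

\noindent 3. This vector lies strictly inside the segment from the terminal $1$ to the centre of the metric tight span, since the centre has first coordinate $\sigma+\beta/2$.
\end{pf}

In both constructions below, the useful forks have $\beta>0$. We arrange this by adding a bypass which brings $a$ and $b$ closer together but is of no use for reaching either of them from $x$.

\section{A ring of three-point diversities} \label{sec:ring}

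In this section we construct metrics whose optimal realisations are determined by the values of a cyclic sequence of forks. Fix $q \geq 2$ and let $m = 3q+1$. Indices are taken modulo $m$.

\begin{defn}
The graph $H$ has {\em corners} $x_0,\ldots,x_{m-1}$, joined as follows.
\begin{enumerate}
\item For each $i$ there is an edge $x_ix_{i+1}$ of length $4$, called a {\em side}.
\item For each $i$ and each $2 \leq j \leq q$ there is a path from $x_i$ to $x_{i+j}$, called a {\em chord}. It consists of two edges of length $j+1$ meeting at a new vertex, its {\em midpoint}.
\end{enumerate}
Let $X$ be the set of all $mq$ vertices of $H$, let $d$ be the path metric of $H$, and let $C$ be the total length of the chords.
\end{defn}

\begin{lem} \label{lem:ringmetric}
Let $\phi(s) = 2s + 2\lceil s/q \rceil$.
\begin{enumerate}
\item For all $s \geq 0$ we have $d(x_i,x_{i+s}) \leq \phi(s)$, with equality when $s \leq m/2$.
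\item Every side and every edge of a chord is a shortest path in $H$.
\item The distances around every closed sequence of terminals have even sum.
\end{enumerate}
\end{lem}
\begin{pf}
1. A side or chord which advances $j$ places around the ring has length $2j+2$. We can advance $s$ places with $\lceil s/q\rceil$ of them, which gives the inequality. If $s \leq m/2$ then any path from $x_i$ to $x_{i+s}$ uses sides and chords whose spans total at least $s$, and so uses at least $\lceil s/q \rceil$ of them.

\noindent 2. For sides this is the case $s=1$. A midpoint meets only two edges, and these have equal length, so both are shortest paths.

\noindent 3. The sum is the length of a closed walk in $H$. Sides have even length, and the walk makes an even number of traversals of the two edges at each midpoint.
\end{pf}

Let $G$ be any realisation of $(X,d)$. For each edge $e$ of $H$ choose a shortest path $Q_e$ in $G$ between the ends of $e$. By part 2 of Lemma~\ref{lem:ringmetric}, $Q_e$ has the same length as $e$.

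\begin{lem} \label{lem:ringdisjoint}
If $e \neq e'$ and $Q_e$ and $Q_{e'}$ have a common edge, then $e$ and $e'$ are consecutive sides.
\end{lem}
\begin{pf}
We check the condition of Lemma~\ref{lem:overlap} for all other pairs. Distinct corners are at distance at least $4$, which deals with two sides having no common corner.

Otherwise we may suppose that $e = zx$, where $z$ is the midpoint of a chord with ends $x,x'$. Put $h = d(z,x)$. Let $a,b$ be the ends of $e'$, in either order. We have to show that
\begin{equation} \label{eq:pairing}
d(z,a) + d(x,b) \geq h + d(a,b).
\end{equation}
If $e' = zx'$ then both sides equal $2h$, because $d(x,x') = 2h$ by part 1 of Lemma~\ref{lem:ringmetric}. If not, then $a \neq z$ and
\[
d(z,a) = h + \min\{d(x,a),\, d(x',a)\}.
\]
When the minimum is $d(x,a)$, \eqref{eq:pairing} is the triangle inequality. It remains to show that $d(x',a)+d(x,b) \geq d(a,b)$.

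If $e'$ belongs to a chord then one of $a,b$ is a midpoint, and every corner is at distance at least $d(a,b)$ from that midpoint. If $e'$ is a side then $(a,b) \neq (x',x)$, since $x$ and $x'$ are not consecutive. One of the two terms is then a distance between distinct corners, and so is at least $4 = d(a,b)$.
\end{pf}

All savings must therefore come from forks at the corners. Say that a vector $(\tau_0,\ldots,\tau_{m-1}) \in [7,8]^m$ is {\em admissible} if
\begin{equation} \label{eq:window}
\tau_{i+1} + \tau_{i+2} + \cdots + \tau_{i+q} \geq 7q+1 \qquad \mbox{for all $i$.}
\end{equation}
Each triple $\{x_{i-1},x_i,x_{i+1}\}$ has distances $4,4,6$. An admissible vector thus specifies a diversity on each of these triples, with $\beta = 2\tau_i-14$. Condition \eqref{eq:window} says that the values of $\beta$ at any $q$ consecutive corners add up to at least $2$.

\begin{prop} \label{prop:lp}
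\begin{enumerate}
\item Every realisation $G$ of $(X,d)$ has forks $p_i$ for $(x_i;x_{i-1},x_{i+1})$ whose values $\tau_i$ form an admissible vector and satisfy
\[
\ell(G) \geq C - 4m + \sum_{i} \tau_i.
\]
\item For every admissible vector there is a realisation of length $C-4m+\sum_i \tau_i$.
\end{enumerate}
\end{prop}
\begin{pf}
In both parts we write $\sigma_i = 8-\tau_i$. Admissibility then means that $0 \leq \sigma_i \leq 1$ and that any $q$ consecutive $\sigma_i$ have sum at most $q-1$.

\noindent 1. Write $Q_i$ for the path chosen for the side $x_ix_{i+1}$. Let $p_i$ be the common vertex of $Q_{i-1}$ and $Q_i$ which is furthest from $x_i$. It is a fork, with stem $\sigma_i$. The route through $p_i$ gives
\[
6 = d(x_{i-1},x_{i+1}) \leq 2(4-\sigma_i),
\]
so $\sigma_i \leq 1$. Both $p_i$ and $p_{i+1}$ lie on $Q_i$, at distance $4-\sigma_i-\sigma_{i+1}$ from each other. The route from $x_i$ to $x_{i+q+1}$ through $p_{i+1},\ldots,p_{i+q}$ therefore gives
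\[
d(x_i,x_{i+q+1}) \leq 4(q+1) - 2(\sigma_{i+1}+\cdots+\sigma_{i+q}).
\]
As $q+1 \leq m/2$, the left-hand side equals $\phi(q+1) = 2(q+1)+4$. Hence $\sigma_{i+1}+\cdots+\sigma_{i+q} \leq q-1$, and the vector is admissible.

The edges common to $Q_{i-1}$ and $Q_i$ lie on the part of $Q_i$ between $x_i$ and $p_i$, so have total length at most $\sigma_i$. By Lemma~\ref{lem:ringdisjoint} there are no other overlaps. Thus
\[
\ell(G) \geq C + 4m - \sum_i \sigma_i = C - 4m + \sum_i \tau_i.
\]

\noindent 2. Keep the chords of $H$ and delete the sides. Add a cycle $p_0,\ldots,p_{m-1}$ in which the edge $p_ip_{i+1}$ has length $4-\sigma_i-\sigma_{i+1}$. Join $x_i$ to $p_i$ by an edge of length $\sigma_i$, identifying the two vertices if $\sigma_i=0$. The resulting graph has the stated length. Each side has been replaced by a path of length $4$, so no distance between terminals has increased.

To see that none has decreased, cut a path between terminals at every terminal on it. Each piece is either an edge of a chord, or joins two corners $x_i$ and $x_{i+s}$ using $s \geq 1$ edges of the new cycle. In the second case its length is $4s - 2(\sigma_{i+1}+\cdots+\sigma_{i+s-1})$. Grouping these $s-1$ stems into runs of $q$ and a remainder shows that their sum is at most $s-1-\lfloor (s-1)/q \rfloor$. The piece therefore has length at least
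\[
2s + 2 + 2\lfloor (s-1)/q \rfloor = \phi(s) \geq d(x_i,x_{i+s}).
\]
The triangle inequality for $d$ completes the proof.
\end{pf}

We can now read off the optimum.

\begin{thm} \label{thm:ring}
For every $q \geq 2$ the integer metric $d$ satisfies
\[
\opt(d) = C+3m+3+\frac1q, \qquad \vopt(d) \geq C+3m+4.
\]
In particular, Dress's conjecture is false.
\end{thm}
\begin{pf}
Adding the $m$ inequalities \eqref{eq:window} gives $\sum_i \tau_i \geq 7m + m/q$. Equality holds for the admissible vector with all entries $7+1/q$. Since $m/q = 3+1/q$, Proposition~\ref{prop:lp} gives the value of $\opt(d)$. By Lemma~\ref{lem:vertex} and part 3 of Lemma~\ref{lem:ringmetric}, $\vopt(d)$ is an integer, and it is at least $\opt(d)$.
\end{pf}

In an optimal realisation all of the inequalities \eqref{eq:window} are tight, so $\tau_i = \tau_{i+q}$ for every $i$. As $q$ and $m$ are coprime, every $\tau_i$ equals $7+1/q$. The forks then have $\sigma = 1-1/q$ and $\beta = 2/q$. By Proposition~\ref{prop:fork}, each is a vertex of the tetrahedron in the tight span of its three-point diversity.\\

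\noindent {\bf Example 1.} Take $q=2$. There are seven corners, with
\[
d(x_i,x_{i+1}) = 4, \qquad d(x_i,x_{i+2}) = 6, \qquad d(x_i,x_{i+3}) = 10,
\]
and seven midpoints, each at distance $3$ from a pair $x_i,x_{i+2}$. An optimal realisation consists of the fourteen chord edges, a heptagon with edges of length $3$, and an edge of length $\frac12$ from each corner to the corresponding vertex of the heptagon. Its length is $42+21+3\frac12 = 66\frac12$. All vertices of the tight span are integer vectors, so every realisation in the skeleton has length at least $67$. \hfill $\square$\\

\section{Large girth and the polynomial gap} \label{sec:girth}

In the ring, the bypasses make up most of the length, and so the ratio $\vopt(d)/\opt(d)$ stays close to one. We now let many networks share a single system of bypasses. The bypasses also bring the metric very close to one with coarse values. This forces a path through vertices of the tight span to take a few long steps, and in a graph of large girth long steps cannot be shared by many paths.

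Erd\H{o}s and Sachs \cite{Erdos63} proved that for every $g \geq 3$ there is a connected cubic graph with girth at least $g$ and at most $2^{g+1}$ vertices. Fix $k \geq 2$ and put $r = 4k-1$. Let $\Gamma$ be a connected cubic graph with girth at least $7r+2$ and vertex set $V$, where $|V| \leq 2^{7r+3}$. Give its edges length one. Two vertices $u,v$ with $d_\Gamma(u,v) \leq 2r$ are joined by a unique shortest path, which we denote $[u,v]$.

The {\em coarse graph} has vertex set $V$, with an edge of length $r$ between any two distinct vertices at distance at most $r$ in $\Gamma$. Its path metric is $\rho(u,v) = r\lceil d_\Gamma(u,v)/r \rceil$, so that
\begin{equation} \label{eq:rho}
d_\Gamma(u,v) \leq \rho(u,v) \leq d_\Gamma(u,v)+r-1.
\end{equation}

\begin{defn}
Let $X = V \times \{1,\ldots,2^r\}$, $n = |X|$ and $\eps = 1/(10n)$. Let $\pi \colon X \rightarrow V$ be the projection. The graph $G$ consists of
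\begin{enumerate}
\item one copy of the coarse graph;
\item disjoint copies $\Gamma_1,\ldots,\Gamma_{2^r}$ of $\Gamma$;
\item for each terminal $(v,i) \in X$, an edge of length $\eps$ to the vertex $v$ of the coarse graph, and an edge of length $(r-1)/2$ to the vertex $v$ of $\Gamma_i$.
\end{enumerate}
Let $d$ be the restriction of $d_G$ to $X$. A {\em demand} is an ordered pair of terminals $(u,i),(v,i)$ with $d_\Gamma(u,v) = r+1$.
\end{defn}

By the girth condition there are exactly $3 \cdot 2^r n$ demands.

\begin{lem} \label{lem:metric}
\begin{enumerate}
\item For all $x,y \in X$ we have $\rho(\pi x,\pi y) \leq d(x,y) \leq \rho(\pi x,\pi y)+2\eps$.
\item If $i \neq j$ then $d((u,i),(v,j)) = \rho(u,v)+2\eps$.
\item The two terminals of a demand are at distance $2r$.
\item $\opt(d) \leq 3rn$.
\end{enumerate}
\end{lem}
\begin{pf}
The route through the coarse graph gives the upper bounds in parts 1 and 2. For the lower bounds, cut a path at every terminal on it. A piece from $x'$ to $y'$ which runs through the coarse graph has length at least $\rho(\pi x',\pi y')+2\eps$. A piece which runs through some $\Gamma_i$ has length at least $d_\Gamma(\pi x',\pi y')+r-1$, and this is at least $\rho(\pi x',\pi y')$ by \eqref{eq:rho}. Only a piece of the first kind can change the second coordinate. Parts 1 and 2 now follow from the triangle inequality for $\rho$.

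For a demand we have $\rho(u,v) = 2r$, and the route through $\Gamma_i$ has length $(r+1)+(r-1)$. This proves part 3.

Finally, $G$ is a realisation of $(X,d)$. The coarse graph has at most $\frac32 \cdot 2^r |V| = \frac32 n$ edges, and the copies of $\Gamma$ have $\frac32 n$ edges in all. Hence
\[
\ell(G) \leq \tfrac32 rn + \tfrac32 n + \tfrac12 (r-1)n + n\eps \leq 3rn.
\]
\end{pf}

Every vertex $w$ of $\Gamma_i$ is a fork of the kind described in Section~\ref{sec:forks}. Choose $u$ at distance $r$ from $w$ in $\Gamma$, and let $v,v'$ be the two neighbours of $w$ which are further from $u$. Then $w$ is a fork for $((u,i);(v,i),(v',i))$ with value $(5r+1)/2$. The coarse graph provides the bypass: it brings $(v,i)$ and $(v',i)$ to within $r+2\eps$ of each other, so that $\beta \geq 1-2\eps$. By Proposition~\ref{prop:fork}, $w$ is a vertex of the tight span of a three-point diversity. These vertices occur at unit intervals along the path serving a demand. The vertices of $T(d)$ are spaced much more widely.

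\begin{lem} \label{lem:round}
Every coordinate of every vertex $f$ of $T(d)$ is within $1/10$ of a multiple of $r/2$.
\end{lem}
\begin{pf}
Apply part 1 of Lemma~\ref{lem:vertex}. Each distance in the alternating sum exceeds a multiple of $r$ by between $0$ and $2\eps$, and there are at most $n$ terms of each sign. So $2f(x)$ is within $2n\eps = 1/5$ of a multiple of $r$.
\end{pf}

Let $\bar f$ be the vector obtained by rounding each coordinate of $f$ to the nearest multiple of $r/2$. As $r \geq 7$, an inequality between multiples of $r/2$ which holds up to an error of less than one holds exactly. For example, $\rho(\pi x,\pi y) \leq d(x,y) \leq f(x)+f(y)$ gives
\begin{equation} \label{eq:rounded}
\rho(\pi x,\pi y) \leq \bar f(x)+\bar f(y) \qquad \mbox{for all $x,y \in X$.}
\end{equation}

\begin{defn}
Fix an ordering of $X$.
\begin{enumerate}
\item The {\em root} of a vertex $f$ of $T(d)$ is $w(f) = \pi x$, where $x$ is the first terminal at which $\bar f$ attains its minimum.
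\item An edge $fg$ of a vertex realisation is {\em long} if $\bar f \neq \bar g$. Its {\em trace} is the path $[w(f),w(g)]$ in $\Gamma$ if $d_\Gamma(w(f),w(g)) \leq 2r$, and is empty otherwise.
\end{enumerate}
\end{defn}

The root of $f$ depends only on $\bar f$. The root of a terminal $h_x$ is $\pi x$, since $\bar h_x(y) = \rho(\pi x,\pi y)$. A long edge has length at least $r/2-1/5$, and hence at least $r/3$.

\begin{lem} \label{lem:trace}
Let $a = (u,i)$, $b = (v,i)$ be a demand. In a vertex realisation, every shortest path from $a$ to $b$ contains a long edge whose trace has $k$ consecutive edges in common with $[u,v]$.
\end{lem}
\begin{pf}
Let $f$ be a vertex on the path. Edge lengths are $\ell_\infty$ distances and $h_a(a)=0$, so $f(a)$ is at most the distance along the path from $a$ to $f$. Likewise $f(b)$ is at most the distance from $f$ to $b$. As $f(a)+f(b) \geq d(a,b) = 2r$, equality holds in both cases. Call $t = \bar f(a)$ the {\em position} of $f$. Then $\bar f(b) = 2r-t$, and so
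\[
\min \bar f \leq \mu(t) := \min\{t,\,2r-t\}.
\]

Let $g$ be the next vertex on the path, with position $t'$. We have $\|f-g\|_\infty = g(a)-f(a)$, and rounding gives
\[
\|\bar f - \bar g\|_\infty \leq t'-t.
\]
Hence either $t'=t$, in which case $\bar f = \bar g$ and the roots agree, or $t'>t$ and the edge is long. Let $x$ and $y$ be the terminals which define $w(f)$ and $w(g)$. By \eqref{eq:rho} and \eqref{eq:rounded},
\begin{eqnarray}
d_\Gamma(w(f),w(g)) & \leq & \bar f(x) + \bar f(y) \nonumber \\
& \leq & \bar f(x) + \bar g(y) + \|\bar f-\bar g\|_\infty \nonumber \\
& \leq & \mu(t)+\mu(t')+t'-t. \label{eq:step}
\end{eqnarray}
Since $\mu(t) \leq t$ and $\mu(t') \leq 2r-t'$, this is at most $2r$.

Positions increase from $0$ to $2r$ through multiples of $r/2$. The path therefore has $p \leq 4$ long edges. Their traces are $[w_0,w_1],\ldots,[w_{p-1},w_p]$, where $w_0 = u$ and $w_p = v$. Summing \eqref{eq:step} over the long edges, the traces have total length at most
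\[
2\big(\mu(r/2)+\mu(r)+\mu(3r/2)\big) + 2r = 6r.
\]
The union of the traces and $[u,v]$ is thus a connected subgraph of $\Gamma$ with at most $7r+1$ edges. By the girth condition it is a tree. In this tree we have
\[
[u,v] \subseteq [w_0,w_1] \cup \cdots \cup [w_{p-1},w_p],
\]
the inclusion which underlies the triangle inequality for phylogenetic diversities \cite[Section 5]{Bryant12}. The path $[u,v]$ has $4k$ edges, so some trace contains at least $k$ of them. Two paths in a tree intersect in a path, so these edges are consecutive.
\end{pf}

We are now ready to compare the two optima.

\begin{thm} \label{thm:gap}
For every $k \geq 2$ the metric $d$ on $n \geq 2^{4k-1}$ points satisfies
\[
\frac{\vopt(d)}{\opt(d)} \geq \frac{2^k}{24r^2} \geq \frac{n^{1/32}}{24(\log_2 n)^2}.
\]
\end{thm}
\begin{pf}
Take any vertex realisation. Choose a shortest path for each demand, and charge the demand to a long edge of that path given by Lemma~\ref{lem:trace}. We bound the number of demands charged to one edge $e$.

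First we count the possible ordered pairs $(u,v)$. The directed path $[u,v]$ contains a $k$-edge subpath of the trace of $e$. There are at most $2r$ such subpaths, each with two directions. The subpath has $3k+1 \leq r$ possible positions within $[u,v]$. As $\Gamma$ is cubic, there are then at most two choices for each of the remaining $3k$ edges. This gives at most $4r^2 2^{3k}$ pairs.

Next, each pair $(u,v)$ is charged to $e$ for at most one value of $i$. Indeed, suppose that the paths for $(u,i),(v,i)$ and for $(u,j),(v,j)$ had a common vertex, with $i \neq j$. Exchanging their tails at that vertex would give
\[
d((u,i),(v,j)) + d((u,j),(v,i)) \leq 4r,
\]
whereas the left-hand side is $4r+4\eps$ by part 2 of Lemma~\ref{lem:metric}.

There are $3 \cdot 2^r n$ demands and $r = 4k-1$, so the number of long edges is at least
\[
\frac{3 \cdot 2^r n}{4r^2 2^{3k}} = \frac{3 \cdot 2^k n}{8r^2}.
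\]
Each has length at least $r/3$. Hence $\vopt(d) \geq 2^k n/(8r)$, and the first inequality follows from part 4 of Lemma~\ref{lem:metric}. The second follows from $2^r \leq n \leq 2^{8r+3} \leq 2^{32k}$.
\end{pf}

For any metric on $n$ points, each distance is at most $\opt(d)$, so the complete graph on $X$ shows that $\vopt(d) \leq \binom{n}{2}\opt(d)$. The worst-case ratio therefore grows polynomially in $n$. We have not determined the exponent, nor the least number of points on which the conjecture fails.

\end{document}
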